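# A short proof of the Il'yasov–Silva theorem on positive solutions beyond the Nehari extreme value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Il'yasov and Silva proved that the indefinite problem $-\Delta_pu=\lambda|u|^{p-2}u+f|u|^{\gamma-2}u$, $\gamma>p$, has two positive solutions of negative energy when $\lambda$ is slightly larger than the extreme value $\lambda^*$ of the Nehari manifold method. We prove their theorem with one a priori bound, one direct minimization and one mountain pass. The proof uses no minimization on the Nehari manifold and no existence theory for $\lambda<\lambda^*$. It also shows that their hypothesis on the zero set of $f$ is unnecessary.

## 1. The theorem

Let $\Omega\subset\mathbb R^N$ be a bounded domain. Let $1<p<\gamma<p^*$, where $p^*=Np/(N-p)$ if $p<N$ and $p^*=\infty$ otherwise. Let $f\in L^d(\Omega)$, with $d\ge p^*/(p^*-\gamma)$ if $p<N$ and $d>1$ if $p\ge N$. We consider

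$$-\Delta_pu=\lambda|u|^{p-2}u+f|u|^{\gamma-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{$P_\lambda$}$$

On $W=W_0^{1,p}(\Omega)$, with norm $\|u\|=\|\nabla u\|_p$, put

$$H_\lambda(u)=\|u\|^p-\lambda\|u\|_p^p,\qquad F(u)=\int_\Omega f|u|^\gamma,\qquad \Phi_\lambda=\frac1pH_\lambda-\frac1\gamma F .$$

Weak solutions of $(P_\lambda)$ are the critical points of $\Phi_\lambda$. Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta_p$, with eigenfunction $\phi_1>0$. The extreme value is

$$\lambda^*=\inf\big\{\|u\|^p/\|u\|_p^p:\ u\ne0,\ F(u)\ge0\big\}.$$

As in [7], write $\Phi_\lambda''(u)=\frac{d^2}{dt^2}\Phi_\lambda(tu)\big|_{t=1}$ and

$$\mathcal N_\lambda^+=\{u\neq0:\ \Phi_\lambda'(u)u=0,\ \Phi_\lambda''(u)>0\}.$$

**Theorem.** *Assume that $f>0$ on a set of positive measure and that $F(\phi_1)<0$. Then $\lambda_1<\lambda^*<\infty$, and $\Phi_{\lambda^*}$ attains its minimum over $\mathcal N^+_{\lambda^*}$ at a positive solution $u_{\lambda^*}$ of $(P_{\lambda^*})$. Moreover, there is $\Lambda>\lambda^*$ such that, for every $\lambda\in(\lambda^*,\Lambda)$, problem $(P_\lambda)$ has two positive weak solutions $u_\lambda,\bar u_\lambda$, and:*

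*(i) $\Phi_\lambda''(u_\lambda)>0$, $\Phi_\lambda''(\bar u_\lambda)>0$, and $\Phi_\lambda(u_\lambda)<\Phi_\lambda(\bar u_\lambda)<0$;*

*(ii) $\Phi_\lambda(u_\lambda)\uparrow\Phi_{\lambda^*}(u_{\lambda^*})$ as $\lambda\downarrow\lambda^*$.*

This contains Theorem 1.1 of Il'yasov and Silva [7]. With $\Omega^\pm=\{\pm f>0\}$ and $\Omega^0=\Omega\setminus(\overline{\Omega^+}\cup\overline{\Omega^-})$, they assume in addition that $\partial\Omega$ is $C^1$, that $\Omega^+$ has nonempty interior, and that

$$\lambda_1\big(\operatorname{int}(\Omega^0\cup\Omega^+)\big)<\lambda_1(\operatorname{int}\Omega^0)\quad\text{if }\Omega^0\ne\emptyset. \tag{$f_1$}$$

### Previous work

The value $\lambda^*$ is due to Ouyang [9]. For $p=2$, solutions beyond $\lambda^*$ follow from [9] and from Alama and Tarantello [1]. For general $p$, the range $\lambda\le\lambda^*$ was treated by Il'yasov [6].

I know of two approaches that treat the range $\lambda>\lambda^*$ directly for general $p<\gamma$.

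* **Il'yasov and Silva [7]** pass to the limit $\lambda\uparrow\lambda^*$ in the earlier theory. They then minimize a fibered functional on a family of cones $\{H_\mu<0\}$ and study how the minimizers depend on both $\lambda$ and $\mu$. A critical value of $\mu$ supplies the endpoint for a mountain pass, whose level is estimated by the Díaz–Saá inequality [5]. The arXiv version has eighteen auxiliary statements.
* **Ramos Quoirin and Silva [10]** give an abstract version. It also proceeds by Nehari minimization below, at, and beyond $\lambda^*$. Its hypotheses include $F'\ne0$ at the minimizers defining $\lambda^*$ (their condition (C1)) and, for the second solution, the Palais–Smale condition.

Two other works are close. Bobkov and Tanaka [2] treat $\gamma<p$. They avoid the Nehari manifold for $\lambda>\lambda^*$ by showing that the local minimum geometry at $\lambda^*$ survives perturbation.

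Cuesta and Pardo [4] obtain two positive solutions for all $\lambda$ between $\lambda_1$ and the existence threshold, for more general nonlinearities. They assume $p<N$ and a continuous weight with $\overline{\Omega^+}\cap\overline{\Omega^-}=\emptyset$ and a $C^1$ zero region. Their main theorem neither compares that threshold with $\lambda^*$ nor gives (i) and (ii).

### What is new

We keep the outline of [7], a local minimum followed by a mountain pass. Three short arguments replace the machinery.

1. **One fixed constraint set.** We minimize $\Phi_\lambda$ on $\{F\le0,\ \|u\|_p\le R\}$. A Lagrange multiplier for the $L^p$ constraint only lowers $\lambda$. So the a priori bound needed for Palais–Smale sequences also shows that this constraint is inactive. The same set gives $u_{\lambda^*}$, $u_\lambda$, assertion (ii) and the mountain pass barrier.
2. **Automatic nondegeneracy.** Lemma 1 shows that (C1) always holds for this problem. It replaces the analysis of the extremal problem for $\lambda^*$ and removes $(f_1)$.
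3. **An elementary path.** The path $\max\{(1-t)v,t\phi_1\}$ shows that the mountain pass level is negative.

As in [7], no claim is made that $\Lambda$ is optimal.

## 2. Standard tools

We use the following general facts. The routine verifications of (A) and (C) for unbounded $f$ are in the appendix.

**(A) Compactness.** $F$ is $C^1$. If $u_n\rightharpoonup u$ in $W$, then $u_n\to u$ in $L^p$, $F(u_n)\to F(u)$, and $F'(u_n)\to F'(u)$ in $W^*$. Hence $\Phi_\lambda$ is sequentially weakly lower semicontinuous, and its *bounded* Palais–Smale sequences have convergent subsequences.

**(B) The first eigenvalue** [8]. $H_{\lambda_1}\ge0$ on $W$, with equality exactly on $\mathbb R\phi_1$.

**(C) Positivity**, from the Harnack inequality [11]. A nonzero nonnegative weak solution of $(P_\lambda)$, or of $-\Delta_pu=\lambda u^{p-1}$, is positive in $\Omega$.

**(D) The mountain pass lemma** [12, Theorem 2.8]. Let $\Phi\in C^1(W)$, and let $\Gamma$ be the set of continuous paths $\eta:[0,1]\to W$ from $e_0$ to $e_1$. Suppose that

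$$c:=\inf_{\eta\in\Gamma}\max\Phi\circ\eta>\max\{\Phi(e_0),\Phi(e_1)\}.$$

If $\eta_n\in\Gamma$ and $\max\Phi\circ\eta_n\to c$, then there are $z_n\in W$ with $\Phi(z_n)\to c$, $\Phi'(z_n)\to0$ and $\operatorname{dist}(z_n,\eta_n([0,1]))\to0$.

Recall also that $u\mapsto|u|$ is continuous on $W$ and preserves $H_\lambda$ and $F$. In particular, $\max$ and $\min$ are continuous operations on $W$.

## 3. The a priori bound

Two implications follow directly from the definitions:

$$F(u)\ge0\ \Longrightarrow\ H_{\lambda^*}(u)\ge0, \tag{1}$$

$$\Phi_\lambda'(u)u=0\ \Longrightarrow\ H_\lambda(u)=F(u),\quad \Phi_\lambda(u)=\frac{\gamma-p}{p\gamma}F(u),\quad \Phi_\lambda''(u)=(p-\gamma)F(u). \tag{2}$$

The open set $\{F>0\}$ is nonempty. Indeed, take $\psi_n\in C_c^\infty(\Omega)$ with $0\le\psi_n\le1$, converging a.e. to the indicator of $\{f>0\}$. Then $F(\psi_n)\to\int f^+>0$.

Thus $\lambda^*<\infty$, and by (A) the infimum defining $\lambda^*$ is attained. Since $F(\phi_1)<0$, it is not attained on $\mathbb R\phi_1$. So $\lambda^*>\lambda_1$ by (B).

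**Lemma 1.** *If $v\in W\setminus\{0\}$ and $fv=0$ a.e., then $H_{\lambda^*}(v)>0$.*

*Proof.* Suppose that $H_{\lambda^*}(v)\le0$. Replacing $v$ by $|v|$, we may assume $v\ge0$. Take any $\psi$ with $F(\psi)>0$. Since $v=0$ a.e. on $\{f\ne0\}$,

$$F(v+t\psi)=|t|^\gamma F(\psi)\ge0\qquad\text{for all }t\in\mathbb R.$$

By (1), $H_{\lambda^*}(v+t\psi)\ge0\ge H_{\lambda^*}(v)$ for all $t$, so $H_{\lambda^*}'(v)\psi=0$.

The linear functional $H_{\lambda^*}'(v)$ therefore vanishes on the nonempty open set $\{F>0\}$, and so it is zero. By (C), $v>0$ in $\Omega$. Hence $f=0$ a.e., a contradiction. ∎

The next proof is the usual rescaling argument for indefinite problems; compare [1] and [4, Section 4].

**Lemma 2.** *For some $\delta>0$, the following set is bounded in $W$:*

$$Z_\delta=\big\{u:\ \Phi_\mu(u)\le0\ \text{ and }\ \|\Phi_\mu'(u)\|_{W^*}\le1\ \text{ for some }\mu\in[0,\lambda^*+\delta]\big\}.$$

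*Proof.* Otherwise there are $u_n\in Z_{1/n}$, with parameters $\mu_n\in[0,\lambda^*+1/n]$, such that $t_n=\|u_n\|\to\infty$. Along a subsequence, $v_n=u_n/t_n\rightharpoonup v$ with $\|v\|\le1$. We have

$$\Big(\frac\gamma p-1\Big)H_{\mu_n}(u_n)=\gamma\Phi_{\mu_n}(u_n)-\Phi_{\mu_n}'(u_n)u_n\le t_n .$$

Dividing by $t_n^p$ and letting $n\to\infty$ gives $1\le\lambda^*\|v\|_p^p$. Hence $v\ne0$ and $H_{\lambda^*}(v)\le0$.

On the other hand, since $\gamma>p$,

$$\frac1\gamma F'(v_n)=\frac1p\,t_n^{p-\gamma}H_{\mu_n}'(v_n)-t_n^{1-\gamma}\,\Phi_{\mu_n}'(u_n)\longrightarrow0 .$$

By (A), $F'(v)=0$, which means that $fv=0$ a.e. This contradicts Lemma 1. ∎

## 4. Proof of the theorem

Fix $\delta$ as in Lemma 2, and fix $R$ such that $\|u\|_p<R$ for all $u\in Z_\delta$. Put

$$K=\{u:\ F(u)\le0,\ \|u\|_p\le R\},\qquad S=\{u\in K:\ F(u)=0\ \text{ or }\ \|u\|_p=R\}.$$

Both sets contain $0$ and are sequentially weakly closed, and $\partial K\subset S$. For $\lambda\ge\lambda^*$ and $u\in K$ we have $p\,\Phi_\lambda(u)\ge\|u\|^p-\lambda R^p$. So $\Phi_\lambda$ attains its minimum on $K$, and also on $S$.

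Let $m_\lambda=\min_K\Phi_\lambda$. For small $t>0$ we have $t\phi_1\in K$, and $\Phi_{\lambda^*}(t\phi_1)<0$ because $\lambda^*>\lambda_1$ and $\gamma>p$. Since $\Phi_\lambda(u)=\Phi_{\lambda^*}(u)-\frac1p(\lambda-\lambda^*)\|u\|_p^p$, it follows that

$$m_{\lambda^*}-\frac{R^p}{p}(\lambda-\lambda^*)\le m_\lambda\le m_{\lambda^*}<0\qquad(\lambda\ge\lambda^*). \tag{3}$$

Define

$$\Lambda=\lambda^*+\min\big\{\delta,\ p|m_{\lambda^*}|/R^p\big\}.$$

### Step 1. The first solution

Let $\lambda\in[\lambda^*,\Lambda)$, and let $u$ be any minimizer of $\Phi_\lambda$ on $K$. We claim that $u\in Z_\delta$ and $u\notin S$.

If $F(u)=0$, then (1) and (3) give

$$\Phi_\lambda(u)=\frac1pH_\lambda(u)\ge-\frac{R^p}p(\lambda-\lambda^*)>m_{\lambda^*}\ge m_\lambda,$$

which is impossible. So $F(u)<0$, and $u$ is a local minimizer under the single constraint $\|u\|_p\le R$.

By the Lagrange multiplier rule for an inequality constraint, $\Phi_\lambda'(u)+\tau|u|^{p-2}u=0$ for some $\tau\ge0$. In other words,

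$$\Phi_\mu'(u)=0,\qquad\text{where }\mu=\lambda-\tau\le\lambda^*+\delta .$$

By (2), $H_\mu(u)=F(u)<0$, so $\mu>0$ and $\Phi_\mu(u)<0$. Thus $u\in Z_\delta$, and therefore $\|u\|_p<R$. This proves the claim.

Consequently every minimizer is an interior point of $K$, and

$$\min_S\Phi_\lambda>m_\lambda . \tag{4}$$

Put $u_\lambda=|u|$. This is again a minimizer, hence a critical point of $\Phi_\lambda$. It is nonzero because $m_\lambda<0$, and so it is positive by (C).

### Step 2. The solution $u_{\lambda^*}$ and assertion (ii)

At $\lambda=\lambda^*$, Step 1 applies with any larger radius in place of $R$. The minimizers it produces lie in $Z_\delta\cap\{F<0\}\subset K$. So enlarging $R$ does not change $m_{\lambda^*}$, and $u_{\lambda^*}$ minimizes $\Phi_{\lambda^*}$ on the whole set $\{F\le0\}$. By (2),

$$u_{\lambda^*}\in\mathcal N^+_{\lambda^*}\subset\{F<0\}.$$

Hence $u_{\lambda^*}$ minimizes $\Phi_{\lambda^*}$ on $\mathcal N_{\lambda^*}^+$.

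For $\lambda^*\le\lambda<\lambda'<\Lambda$ we have $m_{\lambda'}\le\Phi_{\lambda'}(u_\lambda)<m_\lambda$. Together with (3), this proves (ii).

### Step 3. A path of negative energy leaving $K$

Fix $\lambda\in(\lambda^*,\Lambda)$. By the definition of $\lambda^*$, there is $w\ge0$ with $H_\lambda(w)<0\le F(w)$. Then

$$\Phi_\lambda(tw)\le\frac{t^p}pH_\lambda(w)<0\qquad(t>0). \tag{5}$$

Replacing $w$ by a large multiple, we may assume that $\Phi_\lambda(w)<m_\lambda$. In particular $w\notin K$. By (2), we also have

$$\Phi_\lambda(tu_\lambda)=\Big(\frac{t^p}p-\frac{t^\gamma}\gamma\Big)F(u_\lambda)<0\qquad(0<t\le1). \tag{6}$$

We now show that any $v\ge0$ with $H_\lambda(v)<0$ can be joined to $\phi_1$ inside $\{H_\lambda<0\}$. For $t\in[0,1]$, let

$$\sigma_t=\max\{(1-t)v,\ t\phi_1\},\qquad \rho_t=\min\{(1-t)v,\ t\phi_1\}.$$

Splitting $\Omega$ according to which of the two functions is larger gives

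$$H_{\lambda_1}(\sigma_t)+H_{\lambda_1}(\rho_t)=H_{\lambda_1}((1-t)v)+H_{\lambda_1}(t\phi_1).$$

By (B), it follows that $H_{\lambda_1}(\sigma_t)\le H_{\lambda_1}((1-t)v)$. Since $\sigma_t\ge(1-t)v\ge0$ and $\lambda>\lambda_1$,

$$H_\lambda(\sigma_t)=H_{\lambda_1}(\sigma_t)-(\lambda-\lambda_1)\|\sigma_t\|_p^p\le(1-t)^pH_\lambda(v)<0\qquad(0\le t<1).$$

Also $H_\lambda(\sigma_1)=H_\lambda(\phi_1)<0$. So $\sigma_t$ is a path of the required kind.

Applying this to $v=u_\lambda$ and to $v=w$, we obtain a path $\sigma$ from $u_\lambda$ to $w$ in $\{H_\lambda<0\}$. Its image is compact and $\gamma>p$, so $\Phi_\lambda<0$ along $\varepsilon\sigma$ for some small $\varepsilon\in(0,1)$.

Now go along the segment from $u_\lambda$ to $\varepsilon u_\lambda$, then along $\varepsilon\sigma$, and then along the segment from $\varepsilon w$ to $w$. By (5) and (6), $\Phi_\lambda<0$ on this whole path.

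### Step 4. The second solution and assertion (i)

Let $c$ be the mountain pass level of $\Phi_\lambda$ between $u_\lambda$ and $w$. Every path from $u_\lambda\in K$ to $w\notin K$ meets $\partial K\subset S$. So (4) and Step 3 give

$$\Phi_\lambda(w)<\Phi_\lambda(u_\lambda)=m_\lambda<c<0 .$$

Take a minimizing sequence of paths $\eta_n$. Both endpoints are nonnegative, so, as in [7], we may replace $\eta_n$ by $|\eta_n|$. Then (D) gives a Palais–Smale sequence $(z_n)$ at level $c$ whose distance from the closed cone $\{u\ge0\}$ tends to zero.

Since $c<0$, we have $z_n\in Z_\delta$ for large $n$, so $(z_n)$ is bounded. By (A), a subsequence converges to a critical point $\bar u_\lambda\ge0$ with $\Phi_\lambda(\bar u_\lambda)=c$. It is nonzero, hence positive by (C).

Finally, $\Phi_\lambda(u_\lambda)<\Phi_\lambda(\bar u_\lambda)<0$. By (2), $\Phi_\lambda''=-p\gamma\,\Phi_\lambda>0$ at both solutions. This proves (i) and completes the proof. ∎

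## Appendix. Facts (A) and (C) for unbounded weights

**Fact (A).** The assumption on $d$ gives a continuous embedding $W\subset L^{\gamma d'}$, where $d'$ is the conjugate exponent of $d$. Hence, for every $k>0$,

$$\int|f||u|^\gamma\le k\|u\|_\gamma^\gamma+C\,\|f\mathbf 1_{\{|f|>k\}}\|_d\,\|u\|^\gamma .$$

The last coefficient tends to $0$ as $k\to\infty$, and $W\subset L^\gamma$ is compact. So the natural map $W\to L^\gamma(\Omega,|f|\,dx)$ is compact. Since $F$ is $C^1$ on the latter space, the assertions about $F$ and $F'$ follow.

If a Palais–Smale sequence satisfies $z_n\rightharpoonup z$, then testing with $z_n-z$ gives $\langle-\Delta_pz_n,z_n-z\rangle\to0$. Convexity of $\|\cdot\|^p$ yields $\limsup\|z_n\|\le\|z\|$. By uniform convexity, $z_n\to z$.

**Fact (C).** Serrin's continuity theorem and Harnack inequality [11] imply the following. If $V\in L^s(\Omega)$ with $s>\max\{1,N/p\}$, then a nonnegative weak solution of $-\Delta_pu=Vu^{p-1}$ is continuous, and is either positive or identically zero. (For $N=1$ this is elementary.)

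Here $V=\lambda$ or $V=\lambda+fu^{\gamma-p}$, and $d>\max\{1,N/p\}$. So it suffices to know that $u\in L^q$ for all $q<\infty$. For $p\ge N$, this is Sobolev's embedding.

For $p<N$, Hölder's inequality gives $V\in L^{N/p}$, and the Brezis–Kato argument [3] applies. Let $\beta,k>0$, $u_k=\min\{u,k\}$ and $z=uu_k^\beta$. Testing the equation with $uu_k^{p\beta}$ gives, for every $M>0$,

$$(1+\beta)^{-p}\|z\|^p\le\int|V|z^p\le M\|z\|_p^p+C\,\|V\mathbf 1_{\{|V|>M\}}\|_{N/p}\,\|z\|^p .$$

Choose $M$, independently of $k$, so that the last term can be absorbed, and let $k\to\infty$. This shows that $u\in L^{p(1+\beta)}$ implies $u\in L^{p^*(1+\beta)}$. Iteration gives $u\in L^q$ for all $q<\infty$.

## References

1. S. Alama, G. Tarantello, On semilinear elliptic equations with indefinite nonlinearities, *Calc. Var. Partial Differential Equations* 1 (1993), 439–475.
2. V. Bobkov, M. Tanaka, On subhomogeneous indefinite $p$-Laplace equations in supercritical spectral interval, arXiv:2110.11849.
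3. H. Brezis, T. Kato, Remarks on the Schrödinger operator with singular complex potentials, *J. Math. Pures Appl.* 58 (1979), 137–151.
4. M. Cuesta, R. Pardo, A $p$-Laplacian problem with slightly subcritical regularly varying nonlinearity, arXiv:2610.38596.
5. J. I. Díaz, J. E. Saá, Existence et unicité de solutions positives pour certaines équations elliptiques quasilinéaires, *C. R. Acad. Sci. Paris Sér. I Math.* 305 (1987), 521–524.
6. Y. Il'yasov, Non-local investigation of bifurcations of solutions of non-linear elliptic equations, *Izv. Math.* 66 (2002), 1103–1130.
7. Y. Il'yasov, K. Silva, On branches of positive solutions for $p$-Laplacian problems at the extreme value of the Nehari manifold method, *Proc. Amer. Math. Soc.* 146 (2018), 2925–2935; arXiv:1704.02477.
8. P. Lindqvist, On the equation $\operatorname{div}(|\nabla u|^{p-2}\nabla u)+\lambda|u|^{p-2}u=0$, *Proc. Amer. Math. Soc.* 109 (1990), 157–164; addendum, 116 (1992), 583–584.
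9. T. Ouyang, On the positive solutions of semilinear equations $\Delta u+\lambda u+hu^p=0$ on compact manifolds, Part II, *Indiana Univ. Math. J.* 40 (1991), 1083–1141.
10. H. Ramos Quoirin, K. Silva, Local minimizers for a class of functionals over the Nehari set, arXiv:2107.00777.
11. J. Serrin, Local behavior of solutions of quasi-linear equations, *Acta Math.* 111 (1964), 247–302.
12. M. Willem, *Minimax Theorems*, Birkhäuser, Boston, 1996.
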